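\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\SRF}{\mathrm{SRF}}

\title{The recoverability limit for sparse superresolution\\ from the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demanet and Nguyen showed that the minimax error for recovering a $k$-sparse vector from band-limited Fourier data with noise level $\sigma$ is of order $\SRF^{2k-1}\sigma$, where $\SRF$ is the superresolution factor. We give a short, self-contained proof of this theorem and of the singular value bounds behind it. The main step writes an exponential sum as the difference of two shorter ones and applies the triangle inequality. The constants are explicit, and the singular value bounds hold without the assumption that $\SRF$ is large, as Demanet and Nguyen conjectured.
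\end{abstract}

\section{Introduction}

As in \cite{DN}, let $y=1/\SRF$ and $c=\sin(\pi y/2)$. That paper assumes $y<1/2$ throughout; we assume $0<y\le 1/2$. For a finitely supported sequence $x=(x_j)_{j\in\mathbb Z}$, put
\[
(Ax)(\theta)=\frac{1}{\sqrt{2\pi y}}\sum_j x_je^{ij\theta},\qquad \theta\in[-\pi y,\pi y].
\]
Write $\|\cdot\|$ for the norm of $L^2[-\pi y,\pi y]$ and $\|x\|_0$ for the number of nonzero entries of $x$. The lower restricted isometry constant and the minimax error are
\[
\eps_m=\inf_{1\le\|x\|_0\le m}\frac{\|Ax\|}{\|x\|_2},
\qquad
E(k,\sigma)=\inf_{\tilde x}\ \sup_{\|x\|_0=k}\ \sup_{\|e\|\le\sigma}\|\tilde x(Ax+e)-x\|_2,
\]
where $\tilde x$ ranges over all estimators. The Gram matrix of $A$ is real, so $\eps_m$ is the same for real and for complex $x$, and our results hold over either field. They also hold, with the same proof, if the noise is required to have norm exactly $\sigma$.

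The main result of Demanet and Nguyen \cite[Corollary 3]{DN} is
\begin{equation}\label{DN1}
C_{1,k}\,\SRF^{2k-1}\sigma\le E(k,\sigma)\le C_{2,k}\,\SRF^{2k-1}\sigma .
\end{equation}
They deduce it from the estimate \cite[Theorem 2]{DN}
\begin{equation}\label{DN2}
C\,(c/4)^n\le\eps_{n+1}\le 4c^n\qquad(0<y<y^*),
\end{equation}
in which $C$ and $y^*$ are unspecified positive constants. We prove the following.

\begin{theorem}\label{main}
For all $0<y\le1/2$, all integers $n\ge0$ and $k\ge1$, and all $\sigma>0$,
\begin{gather}
(y/2)^n\le\eps_{n+1}\le 4y^n,\label{eps}\\
\tfrac14\,\SRF^{2k-1}\sigma\le E(k,\sigma)\le 4^k\,\SRF^{2k-1}\sigma.\label{minimax}
\end{gather}
\end{theorem}

Since $y\le c\le 2y$, Theorem~\ref{main} contains both \eqref{DN1} and \eqref{DN2}, the latter with $C=1$ and no threshold $y^*$.

\paragraph{Previous proofs.}
The problem goes back to Donoho \cite{Do}, who obtained lower and upper exponents $2k-1$ and $2k+1$ for a larger class of signals. For consecutive frequencies, the asymptotics of the least singular value are due to Slepian \cite{Sl}. The hard part of \eqref{DN2} is the lower bound, which must hold for every support. Bounds of this kind have been obtained in the following ways.

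\begin{itemize}
\item Demanet and Nguyen treat consecutive frequencies using conformal mapping, the Szeg\H{o} kernel and Faber polynomials. They reduce to that case by a perturbation argument for a matrix pencil, with $n$ fixed and $y\to0$.

\item Li and Liao \cite{LL} prove the analogue of \eqref{DN1} for discrete samples, with explicit constants. They pass to a dual interpolation problem, then construct and estimate trigonometric interpolants. Kunis and Nagel \cite{KN} refine this method for clustered frequencies, and Li \cite{Li} gives bounds for arbitrary frequencies. A recent interpolation method for separated clusters is in \cite{CLZ}.

\item Batenkov, Demanet, Goldman and Yomdin \cite{BDGY} treat clustered frequencies by finding a dilation that separates all of them at once and then estimating square Vandermonde matrices. Their constant decays like $n^{-2n}$.

\item The shortest derivation we know is that of Batenkov and Goldman \cite[proof of Theorem 2.1]{BG}. It quotes three theorems: Tur\'an's lemma, a Nikolskii inequality for exponential sums, and an inequality of Ingham--Salem type. In our normalization it gives $\eps_{n+1}\ge C(n+1)^{-1}(y/(8e))^n$. This has the right power of $y$, but a smaller base than \eqref{DN2}.
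\end{itemize}

\paragraph{What is new.}
Our main contribution is the proof of the lower bound in Section~\ref{sec:lower}. It is one induction that treats all supports alike. It uses no complex analysis, duality, interpolation or quoted inequality for exponential sums, and it does not distinguish near from far frequencies. The only fact it needs about the support is that $n+1$ distinct integers span a length of at least $n$. In particular, we neither use nor prove the auxiliary statement \cite[Lemma 1]{DN} that consecutive supports are exactly the worst ones.

The idea of deleting the lowest or the highest frequency while tracking the $\ell^1$ norm of the coefficients comes from Nazarov's proof of the Tur\'an lemma for measurable sets \cite{Na}. He deletes a frequency by differentiation, and controls the loss by a weak-type estimate for logarithmic derivatives. Deleting a frequency by combining translates is also a known device \cite{Ha}; in dual form it underlies the interpolants of \cite{LL,KN}. We combine the two ideas and choose the translation anew at each stage, inversely proportional to the span of the remaining frequencies. The triangle inequality then controls the loss.

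Sections~\ref{sec:upper} and~\ref{sec:minimax} complete the proof with two standard tools: the Chebyshev polynomial, and the two-point argument used in \cite{Do,DN}.

\section{The lower bound on $\eps_{n+1}$}\label{sec:lower}

For an exponential sum $f(\theta)=\sum_j x_je^{it_j\theta}$ with distinct real frequencies $t_j$, write $[f]=\sum_j|x_j|$. Coefficients are allowed to vanish.

\begin{lemma}\label{key}
Let $h>0$ and $P_n=\sqrt h\,\prod_{j=1}^n|e^{ijh}-1|$. If $f(\theta)=\sum_{j=0}^n x_je^{it_j\theta}$ with $t_{j+1}-t_j\ge1$, and $I$ is an interval of length $(n+1)h$, then
\[
P_n\,[f]\le 4^n\,\|f\|_{L^2(I)} .
\]
\end{lemma}

\begin{proof}
For $n=0$ both sides equal $\sqrt h\,|x_0|$. Let $n\ge1$. Put $s=nh/(t_n-t_0)$, so that $0<s\le h$, and put $z_j=e^{it_js}$. For $m\in\{0,n\}$ define
\[
g_m(\theta)=f(\theta+s)-z_mf(\theta)=\sum_{j\ne m}(z_j-z_m)\,x_je^{it_j\theta}.
\]
Each of these sums has one term fewer than $f$, and
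\[
g_0-g_n=(z_n-z_0)f,\qquad |z_n-z_0|=|e^{inh}-1| .
\]
Let $J$ be the initial subinterval of $I$ of length $nh$. Both $J$ and $J+s$ lie in $I$, so $\|g_m\|_{L^2(J)}\le2\|f\|_{L^2(I)}$. By the induction hypothesis on $J$,
\[
P_n[f]\le P_{n-1}\bigl([g_0]+[g_n]\bigr)
\le4^{n-1}\bigl(\|g_0\|_{L^2(J)}+\|g_n\|_{L^2(J)}\bigr)
\le4^n\|f\|_{L^2(I)} .\qedhere
\]
\end{proof}

Take $I=[-\pi y,\pi y]$, $N=n+1$ and $h=2\pi y/N$, and let $\omega=e^{i\pi/N}$. Since $2y\le1$ and sine is concave on $[0,\pi/2]$,
\[
|e^{ijh}-1|=2\sin\Bigl(2y\cdot\frac{j\pi}{2N}\Bigr)\ge 2y\cdot2\sin\frac{j\pi}{2N}=2y\,|\omega^j-1|\qquad(1\le j\le n).
\]
Setting $z=1$ in $\prod_{j=1}^{2N-1}(z-\omega^j)=1+z+\dots+z^{2N-1}$ and pairing conjugate factors gives $2\prod_{j=1}^n|\omega^j-1|^2=2N$. Hence
\[
P_n\ge\sqrt{Nh}\,(2y)^n=\sqrt{2\pi y}\,(2y)^n .
\]
If $\|x\|_0\le n+1$, Lemma~\ref{key} applied to $f=\sqrt{2\pi y}\,Ax$ now gives
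\begin{equation}\label{l1}
\|Ax\|\ge(y/2)^n\|x\|_1\ge(y/2)^n\|x\|_2 .
\end{equation}
This is the lower bound in \eqref{eps}.

\section{The upper bound on $\eps_{n+1}$}\label{sec:upper}

Let $T_n$ be the Chebyshev polynomial, defined by $T_n\bigl(\frac{w+w^{-1}}2\bigr)=\frac{w^n+w^{-n}}2$. It has degree $n$, has the parity of $n$, and satisfies $|T_n|\le1$ on $[-1,1]$. By the first two properties, there are coefficients $x_0,\dots,x_n$ such that
\[
f(\theta):=e^{in\theta/2}\,T_n\Bigl(\frac{\sin(\theta/2)}{c}\Bigr)=\sum_{j=0}^nx_je^{ij\theta}.
\]
By the third, $|f|\le1$ on $[-\pi y,\pi y]$, so $\|Ax\|\le1$. Put $q=\tan(\pi y/4)$. Then $1/c=(q+q^{-1})/2$, and by Cauchy--Schwarz
\[
\sqrt{n+1}\,\|x\|_2\ge|f(\pi)|=T_n(1/c)\ge\tfrac12q^{-n}.
\]
Therefore
\begin{equation}\label{cheb}
\eps_{n+1}\le2\sqrt{n+1}\;q^n .
\end{equation}
By convexity of the tangent, $q\le2y\tan(\pi/8)=2(\sqrt2-1)y$, so $q^2\le\frac34y^2$. Since $(n+1)(\frac34)^n\le\sum_{j\ge0}(\frac34)^j=4$, we get $\eps_{n+1}\le4y^n$. This proves \eqref{eps}.

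\section{The minimax error}\label{sec:minimax}

We show that
\begin{equation}\label{twopoint}
\frac{\sigma}{\eps_{2k}}\le E(k,\sigma)\le\frac{2\sigma}{\eps_{2k}} .
\end{equation}
Together with \eqref{eps} for $n=2k-1$, this gives \eqref{minimax}.

For the upper bound, given data $b=Ax+e$, let $\tilde x(b)$ be any $k$-sparse vector with $\|A\tilde x(b)-b\|\le\sigma$. One exists, since $x$ qualifies. The difference $v=\tilde x(b)-x$ has $\|v\|_0\le2k$ and $\|Av\|\le2\sigma$. Hence $\|v\|_2\le2\sigma/\eps_{2k}$.

For the lower bound, take any $v$ with $\|v\|_0=2k$, scaled so that $\|Av\|=2\sigma$. Split its support in half to write $v=x-x'$ with $\|x\|_0=\|x'\|_0=k$. The data
\[
b=Ax-\tfrac12Av=Ax'+\tfrac12Av
\]
arise from both $x$ and $x'$ with noise of norm exactly $\sigma$. On one of the two, any estimator errs by at least $\frac12\|v\|_2=\sigma\|v\|_2/\|Av\|$. The supremum of this quantity over $v$ is $\sigma/\eps_{2k}$, because a vector with fewer than $2k$ nonzero entries can be perturbed arbitrarily little to have exactly $2k$. This proves \eqref{twopoint} and completes the proof of Theorem~\ref{main}. \qed

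\section{Remarks}

These remarks are not needed for Theorem~\ref{main}.

\paragraph{Frequencies off the grid.}
Lemma~\ref{key} does not require integer frequencies. So \eqref{l1}, including its $\ell^1$ form, holds for any $n+1$ real frequencies with gaps at least $1$.

\paragraph{Dependence on $k$.}
Demanet and Nguyen also conjectured that the constants in \eqref{DN1} can be taken independent of $k$. By \eqref{minimax}, this is true of $C_{1,k}$. It is false for $C_{2,k}$: combining \eqref{cheb} with \eqref{twopoint} and letting $y\to0$ gives
\[
C_{2,k}\ge\frac{(4/\pi)^{2k-1}}{\sqrt{8k}} .
\]
Such growth can also be read off from Slepian's asymptotics \cite{Sl}. An exponential factor in \eqref{minimax} is therefore necessary, although we do not claim that $4^k$ is the best one.

\paragraph{The range $1/2<y\le1$.}
This range is excluded in \cite{DN}, but \eqref{DN2} holds there too. Restricting the integral to $[-\pi/2,\pi/2]$ and using \eqref{eps} at $y=1/2$ gives
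\[
\eps_{n+1}\ge(2y)^{-1/2}\,4^{-n}\ge2^{-1/2}(c/4)^n .
\]
For the upper bound, test on the coefficients of $(e^{i\theta}-1)^n$. Use Parseval's identity, then substitute $\sin(\theta/2)=cu$ in the numerator and $\sin(\theta/2)=u$ in the denominator:
\[
\eps_{n+1}^2\le\frac{\int_0^{\pi y}\sin^{2n}(\theta/2)\,d\theta}{y\int_0^{\pi}\sin^{2n}(\theta/2)\,d\theta}
=\frac{c^{2n+1}}{y}\cdot\frac{\int_0^1u^{2n}(1-c^2u^2)^{-1/2}\,du}{\int_0^1u^{2n}(1-u^2)^{-1/2}\,du}
\le\frac\pi2\,c^{2n}.
\]
Thus \eqref{DN2} holds with $C=2^{-1/2}$ for every $n\ge0$ and every $0<y\le1$.

\end{document}
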